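# Universality of conformal prediction without exact validity: sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vovk, Nouretdinov and Gammerman proved that every invariant, exactly valid predictor in a boundedly complete model is dominated by a conformal predictor. For IID observations we remove all three hypotheses and determine the price. At a fixed significance level, any predictor using $n$ observations is matched by a conformal predictor using $N$ observations with loss $O(n/N+N^{-1/2})$, under every distribution for which the original is conservatively valid. If the original is valid for all IID laws, the loss is $O((n/N)^2+\sqrt n/N)$. The first rate is optimal, and the second is optimal for large $n$ and $N\le n^{6/5}$. We also find the rates for matching all levels at once, up to one logarithm.

## 1. Previous results

Theorem 1 of [1] implies that smoothed conformal predictors err independently, with probability $\varepsilon$ at each step. Theorem 2 of [1] says that nothing is lost by using conformal predictors. It assumes that the sufficient statistics are boundedly complete and that the competing predictor is

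- *invariant*: it sees the past only through those statistics; and
- *exactly valid*: its error probability equals $\varepsilon$ throughout the model.

For conservative predictors, whose error probability is only at most $\varepsilon$, the best results I know are the following.

**Validity under exchangeability.** A predictor valid under every exchangeable law is of conformal type. See [2], [3, Proposition 2.9] and, without invariance, Tibshirani, Barber and Ramdas [4, Theorem 3]. This rests on a one-sided form of completeness that fails for the IID model.

**Validity under IID.** Nouretdinov, V'yugin and Gammerman [2] proved universality up to unspecified constants. Vovk [5] gave explicit constants. For an IID-valid p-value $p$ and $\delta\in(0,1)$, he finds an exchangeability p-value $p'$ such that $(\delta/e)\,p'/p^{1-\delta}$, averaged over candidate labels, has expectation at most 1. The factor $e$ is optimal in his e-value version, and IID-valid predictors can strictly beat conformal ones [6].

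These IID results keep the sample size fixed and lose at least a constant factor. We ask how fast the loss vanishes when the conformal predictor is given more data.

## 2. New results

Observations are $z=(x,y)\in Z=\mathbb R^K\times\mathbb R$, with $K\ge1$. The upper bounds hold for any standard Borel $Z$.

A *rule* on $n$ observations is a measurable map $\varphi:Z^n\times Z\to[0,1]$. Its value is the probability that the prediction set for $x$ excludes $y$. For a law $P$ on $Z$, put
$$g_P^\varphi(z)=\int\varphi(\cdot,z)\,dP^n,\qquad q^\varphi(P)=\int g^\varphi_P\,dP .$$
The rule is *valid at $P$* at level $\varepsilon$ if $q^\varphi(P)\le\varepsilon$. For a rule $\psi$ on $N\ge n$ observations, put
$$\operatorname{loss}_P(\varphi,\psi)=\sup_z\big(g_P^\varphi(z)-g_P^\psi(z)\big).$$
A loss of at most $\delta$ means that no label, at any $x$, has its probability of inclusion raised by more than $\delta$. Expected set size, under any probability measure on labels, then grows by at most $\delta$.

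In Theorem 1, a *conformal predictor* is a smoothed conformal predictor for the IID model of [1] whose nonconformity measure may depend on an independent random seed. Below, $C$ and the constants in $\lesssim$ are absolute.

**Theorem 1 (one level).** Let $\varepsilon\in(0,1)$, let $N\ge n\ge1$, and let $\varphi$ be any rule on $n$ observations.

(a) There is a conformal predictor $\psi$ on $N$ observations such that, for every $P$ at which $\varphi$ is valid,
$$\operatorname{loss}_P(\varphi,\psi)\le\frac C\varepsilon\Big(\frac nN+\frac1{\sqrt N}\Big).$$

(b) If $\varphi$ is valid at every $P$, there is a conformal predictor $\psi$ on $N$ observations such that, for every $P$,
$$\operatorname{loss}_P(\varphi,\psi)\le\frac C\varepsilon\Big(\frac{n^2}{N^2}+\frac{\sqrt n}N\Big).$$

(c) Bound (a) is optimal up to a factor depending only on $\varepsilon$. So is (b) when $n_0(\varepsilon)\le n\le N\le n^{6/5}$. The lower bounds use deterministic symmetric rules $\varphi$ and hold against every $\psi$ that is valid under exchangeability.

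A predictor for all levels is a family $(\varphi^t)_{0<t<1}$, nondecreasing in $t$. It is valid at $P$ if each $\varphi^t$ is valid at level $t$. In Theorem 2 we randomize differently: each observation carries an independent uniform tag, which the nonconformity measure may use and the summary (the bag) discards. This is an instance of the general definition (2) of [1].

**Theorem 2 (all levels).** For every family $(\varphi^t)$ on $n$ observations there is a single conformal predictor $(\psi^t)$ on $N$ observations for which (a) and (b) hold at every $\varepsilon$.

(a) At every $P$ where the family is valid, $\operatorname{loss}_P(\varphi^\varepsilon,\psi^\varepsilon)\le(C/\varepsilon)\sqrt{n/N}$.

(b) If the family is valid at every $P$, the loss is at most $(C/\varepsilon)(n/N)\log(2N/n)$.

(c) For the largest loss over $\varepsilon\in[1/8,1/2]$, the order $\sqrt{n/N}$ in (a) is optimal when $n\ge2$. In (b), order $n/N$ is unavoidable when $n_0\le n\le N\le n^{6/5}$.

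For large $n$, the worst-case losses therefore have these orders:

| Original predictor valid on | One level | All levels |
|---|---|---|
| an arbitrary set of IID laws | $n/N+N^{-1/2}$ | $(n/N)^{1/2}$ |
| all IID laws | $(n/N)^2$ | $n/N$, up to a logarithm |

The upper bound in Theorem 2(a) is what routine U-statistic estimates give. The main contribution is Theorem 1. Part (c) shows that, once exact validity is dropped, no constant multiple of the data restores lossless universality.

Applying Theorem 1 at each step, with $n=n(N)$, gives an on-line predictor whose errors are IID Bernoulli($\varepsilon$) under *every* IID law, by [1, Corollary 1]. This holds even if the original predictor was valid only in a parametric model.

The comparison here is by inclusion probabilities, whereas [1] and [5] compare predictions on the same sample. Fixed designs are not covered, and no computational efficiency is claimed.

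## 3. Preliminaries

Averaging a rule over orderings of its training sample does not change $g_P$, so we take $\varphi$ symmetric. Subsets of a sample always mean subsets of its indices. We write $\|\cdot\|$ for the $L^2$ norm, $|\nu|_1$ for the total mass of the absolute value of a signed measure $\nu$, and $Pf=\int f\,dP$.

Call a symmetric rule $\psi$ *balanced* if, for all $z_0,\dots,z_N$, the numbers $\psi_i=\psi((z_l)_{l\ne i},z_i)$ have average at most $\varepsilon$.

**Lemma 1.** Every balanced rule is pointwise at most the rule of some conformal predictor. Conversely, the symmetrization of a rule valid under exchangeability is balanced.

*Proof.* Given the bag, replace each $\psi_i$ by $\psi_i+t(1-\psi_i)$, with $t\in[0,1]$ chosen to make the average $\varepsilon$. View the result as a vector indexed by the distinct values in the bag, weighted by their frequencies.

Apply pivotal rounding [7]. While two coordinates lie in $(0,1)$, take the first two in a fixed Borel order on $Z$. Move them to a random endpoint of the segment in $[0,1]^2$ that preserves their weighted sum, with probabilities that preserve their expectations. The seed supplies the randomness.

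The final vector has weighted average $\varepsilon$ and at most one fractional coordinate. Use its coordinates as nonconformity scores. The smoothed p-value of a point is then at most $\varepsilon$ with probability equal to its score. Averaging over the seed proves the first claim.

For the converse, use the uniform law on the orderings of a fixed bag. ∎

The next device is adapted from [5].

**Lemma 2.** Let $P_z=(NP+\delta_z)/(N+1)$. For symmetric $W\ge0$ on $Z^{N+1}$,
$$\int W(z,\cdot)\,dP^N\le e\int W\,dP_z^{N+1}.$$
Also $q^\varphi(P_z)\le q^\varphi(P)+(n+1)/(N+1)$.

*Proof.* Exactly one of $N+1$ draws comes from the component $\delta_z$ with probability $(N/(N+1))^N\ge1/e$. The second claim is a union bound. ∎

**Hoeffding decomposition [8].** Let $h$ be a bounded symmetric kernel on $Z^r$, with mean $\sigma$ and standard deviation $b$ under $P^r$. Let $U$ be its U-statistic on $m\ge r$ IID points. Put $s=r/m$ and $f(x)=\mathbb E h(x,Z_2,\dots,Z_r)-\sigma$. Then
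$$U=\sigma+s\sum_{i\le m}f(Z_i)+R,\qquad rPf^2\le b^2,\quad \|R\|\le sb,\quad \operatorname{sd}U\le\sqrt s\,b, \tag{1}$$
where $R$ is centred and linear in $h$.

Dually, let $Y$ be a symmetric probability density with respect to $P^m$, with one-point marginal $1+u$. Its $r$-point marginal is
$$L=1+\sum_{i\le r}u(z_i)+L',\qquad rPu^2\le s\|Y\|^2,\quad\|L'\|\le s\|Y\|. \tag{2}$$
In both cases the squared norm of the component of order $k$ is multiplied by $\binom rk/\binom mk\le s^k$.

Finally, for a random $W\ge0$ and constants $\mu\ge0$, $\kappa>0$, we have $(\kappa+\mu)/(\kappa+W)\le1+|W-\mu|/\kappa$. Hence
$$\|(\kappa+W)^{-1}\|\le\frac{1+\|W-\mu\|/\kappa}{\kappa+\mu}. \tag{3}$$

## 4. The construction, and proof of Theorem 1(a)

We average $\varphi$ over subsamples and add a correction that makes its average over each bag constant. The correction has nonnegative expectation at every test point. It is placed where the subsamples disagree, because there the average has room to move inside $[0,1]$.

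We may assume $N\ge68n$, since otherwise the bounds are trivial. Put $m=\lfloor N/17\rfloor$, $r=2n$ and $s=r/m$, so that $s\le1/2$ and $s\asymp n/N$. Set

- $\gamma=\sqrt s$ and $\eta=(n+1)/(N+1)$ in case (a);
- $\gamma=s$ and $\eta=s^2$ in case (b).

Let $\kappa=\gamma+n^{-1/2}$. In both cases $\eta\lesssim\gamma^2$, and we must show that the loss is $\lesssim\gamma\kappa/\varepsilon$.

Take disjoint blocks $A,B_0,B_1,\dots,B_{15}$ of $m$ training observations. For $1\le j\le15$, compute the mean and variance of $\varphi(S,z)$ over the $n$-subsets $S\subset B_j$. Let $G_z$ be the average of these 15 means and $V_z$ the average of these 15 variances. Then $V_z\le\min(G_z,1-G_z)$. Put
$$w_z=\frac{\sqrt{V_z}+\kappa}{\frac1{m+1}\sum_{x\in B_0\cup\{z\}}(\sqrt{V_x}+\kappa)}.$$

Let $h$ be the symmetrization on $Z^r$ of
$$h_0(S,S')=\varepsilon-\frac1n\sum_{x\in S'}\varphi(S,x),\qquad |S|=|S'|=n.$$
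Let $U$ be its U-statistic on $A$, and put $X=U+\eta$. With a bar denoting the average over all orderings of the training sample, define
$$T=\overline{G_z+Xw_z}.$$

For a bag $z_0,\dots,z_N$, let $T_i$ be the value of $T$ with test point $z_i$. Then
$$\frac1{N+1}\sum_iT_i=\varepsilon+\eta. \tag{4}$$
Indeed, the left side averages $G_z+Xw_z$ over all orderings of the bag. Averaging first over permutations of $B_0$ together with the test point replaces $w_z$ by 1. The full averages of $G_z$ and $\varepsilon-U$ coincide.

Let $O$ be the average of the negative parts $T_i^-$. By (4), the rule
$$\psi_i=\frac{\varepsilon}{\varepsilon+\eta+O}\min(T_i^+,1)$$
is balanced. It satisfies
$$\psi_i\ge\min(T_i^+,1)-(\eta+O)/\varepsilon. \tag{5}$$

For the analysis, fix $P$ and put $a(S)=\int\varphi(S,x)\,P(dx)$. Let $D(B)$ be the standard deviation of $a(S)$ over the $n$-subsets of a block $B$, and let $D_*=\max_{1\le j\le15}D(B_j)$.

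**Proposition 3.** In either case, if $q^\varphi(P)\le\varepsilon+\eta$, there is a function $\xi$ of the block $A$ with
$$\xi\le X,\qquad \mathbb E\xi=0,\qquad \|\xi\|^2\,\mathbb E(\kappa+D_*)^{-2}\lesssim\gamma^2 .$$

*Proof of Theorem 1(a,b) from Proposition 3.* Fix such a $P$ and any $z$. Put $T'=\overline{G_z}+\overline{\xi w_z}$. Then $T'\le T$. Also $\mathbb ET'=g^\varphi_P(z)$, since $\xi$ and $w_z$ are independent.

Let $\rho=\gamma\kappa$. The inequality $|x|\le c+x^2/(4c)$ and Cauchy–Schwarz give
$$\operatorname{dist}(T',[0,1])\le\big(|\overline{\xi w_z}|-\overline{V_z}\big)^+
\le\rho+\frac{(\overline{\xi w_z})^2}{4(\overline{V_z}+\rho)}
\le\rho+\frac14\,\overline{\Big(\frac{\xi^2w_z^2}{V_z+\rho}\Big)}.$$

Let $\widehat W$ be the average of $\sqrt{V_x}$ over $x\in B_0$. The denominator of $w_z$ is at least $(\kappa+\widehat W)/2$, so
$$\frac{w_z^2}{V_z+\rho}\le\frac{4(1+\kappa^2/\rho)}{(\kappa+\widehat W)^2}.$$
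Given $B_1,\dots,B_{15}$, the variance of $\widehat W$ is at most $1/m\le\kappa^2$. Its mean is $\int\sqrt{V_x}\,P(dx)$, which is at least $D_*/\sqrt{15}$ by Minkowski's inequality. So (3) gives $\mathbb E(\kappa+\widehat W)^{-2}\le60\,\mathbb E(\kappa+D_*)^{-2}$. By independence of the blocks and Proposition 3,
$$\mathbb E\operatorname{dist}(T',[0,1])\lesssim\rho+(1+\kappa^2/\rho)\gamma^2\lesssim\gamma\kappa .$$
Since $T\ge T'$, it follows that, for every $z$,
$$\mathbb E\min(T^+,1)\ge g_P^\varphi(z)-C\gamma\kappa,\qquad \mathbb ET^-\le C\gamma\kappa. \tag{6}$$

Now let $\varphi$ be valid at $P$. Then (6) also holds under $P_z$, by Lemma 2 in case (a) and by hypothesis in case (b). Thus $O$ has mean $\lesssim\gamma\kappa$ under $P_z^{N+1}$. By Lemma 2, the same holds with test point $z$ and training law $P^N$. Combining (5), (6) and Lemma 1 finishes the proof. ∎

*Proof of Proposition 3 in case (a).* Since $\mathbb EX\ge0$, we may take $\xi=X-\mathbb EX$. Let $b_a=\operatorname{sd}a(S)$. Then $\operatorname{sd}h\le b_a+n^{-1/2}$, so (1) gives $\|\xi\|\le\sqrt s\,(b_a+\kappa)$.

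Write $D(B_1)^2=U_2-U_1^2$, where $U_k$ is the U-statistic of $(a-\mathbb Ea)^k$ on $B_1$. By (1), $\|U_2-b_a^2\|\le\sqrt s\,b_a$ and $\|U_1\|\le\sqrt s$. Hence $\|\sqrt{U_2}-b_a\|\le\sqrt s$, and so $\|D(B_1)-b_a\|\le2\kappa$. By (3), $\|(\kappa+D_*)^{-1}\|\le3/(\kappa+b_a)$. ∎

## 5. Proof of Theorem 1(b)

Call a symmetric kernel *admissible* if its values lie in an interval of length 1 containing 0 and its mean is nonnegative under every IID law. In case (b), $h$ is admissible.

### 5.1 Perturbing the distribution

**Lemma 4.** Let $h$ be admissible, with $\sigma,f,b$ as in (1).

(i) For a probability measure $\nu$, we have $|\nu^rh-\sigma-r\nu f|\le\frac12(r|\nu-P|_1)^2$. For any finite measure $\nu\ge0$,
$$\sigma+r\nu f\ge-4(r|\nu-P|_1)^2 .$$

(ii) For bounded $v\ge-1$, we have $\sigma+rP(fv)\ge-6b\,rPv^2$.

(iii) For bounded $v\ge-1$ and $H(v)=rP\min(v^2,|v|)$,
$$\sigma+rP(fv)\ge-C\big(bH(v)+H(v)^2\big).$$

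*Proof.* (i) The first claim is Taylor's formula along the segment from $P$ to $\nu$. For the second, put $y=r|\nu-P|_1$. We have $|r\nu f|\le y$ and $\sigma\ge0$, which settles the case $y\ge1/2$.

If $y<1/2$, normalize $\nu$ to a probability measure $\tilde\nu$. Then $r|\tilde\nu-P|_1\le2y$, so admissibility gives $\sigma+r\tilde\nu f\ge-2y^2$. Also $|r\tilde\nu f-r\nu f|\le2y^2$.

(ii) Put $y=rPv^2$. We have $|rP(fv)|\le b\sqrt y$, which settles the case $y\ge1/4$.

If $y<1/4$, let $\tilde v=(v-Pv)/(1+Pv)$. Then $1+\tilde v$ is a probability density and $rP\tilde v^2\le4y$. The function $\prod_i(1+\tilde v(z_i))-1-\sum_i\tilde v(z_i)$ is centred, with squared norm at most $e^{4y}-1-4y\le(4y)^2$. Admissibility gives $\sigma+rP(f\tilde v)\ge-4by$. Replacing $\tilde v$ by $v$ costs at most $2by$.

(iii) Split $v=v_0+v_1+v_2$ according to whether $v<-1/2$, $|v|\le1/2$ or $v>1/2$. Both $v_0+2v_1$ and $v_0+2v_2$ are at least $-1$, and
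$$rP(v_0+2v_1)^2\le4H(v),\qquad rP|v_0+2v_2|\le4H(v).$$
Apply (ii) to $v_0+2v_1$, apply (i) to $\nu=(1+v_0+2v_2)P$, and average. ∎

### 5.2 The main inequality

The difficulty in case (b) is that rare points may cause most of the variance of $h$ and yet be absent from $B_1,\dots,B_{15}$. The next lemma allows us to discard such points when computing the variance.

**Lemma 5.** Let $h$ be admissible of degree $r\ge2$, let $m\ge2r$, and let $U,s$ be as in (1). Let $M\subset Z$ be measurable with $rP(M)\le1/2$. Put $Q=P(\cdot\mid M^c)$ and $\Lambda=1+mP(M)$, and let $b_Q$ be the standard deviation of $h$ under $Q^r$. Then, under $P^m$, every bounded symmetric $Y\ge0$ satisfies
$$-\mathbb E[(U+s^2)Y]\le C\Lambda^6s(b_Q+s)\operatorname{sd}Y .$$

*Proof.* We may assume $\mathbb EY=1$. Put $\chi=\operatorname{sd}Y$, and let $\sigma,f$ refer to $P$.

Call the sample points in $M$ *markers*. Let $j$ be their number, and let $\mathcal F$ record their positions and values. Given $\mathcal F$, the other points are IID with law $Q$. Put
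$$\mu=\mathbb E[U\mid\mathcal F],\qquad \nu=\frac1m\sum_{\text{markers }x}\delta_x+\Big(1-\frac jm\Big)Q,\qquad\omega=js+rP(M).$$
Then $\mathbb E\nu=P$ and $r|\nu-P|_1\le2\omega$. Binomial moments give $\|\omega^k\|\lesssim(s\Lambda)^k$ for $k=1,2$.

**Step 1: an admissible conditional kernel.** Suppose $j\le m/2$. Define $h^*$ as the expectation of $h$ after each argument is independently replaced, with probability $j/m$, by a uniformly chosen marker. Then $h^*$ is admissible and $Q^rh^*=\nu^rh$. Let $U^*$ be its U-statistic on the $m-j$ other points.

Both $U$ and $U^*$ average $h$ over a random selection of $r$ sample points. In both, the number $k$ of selected markers has mean $js$ and satisfies $\mathbb Ek(k-1)\le(js)^2$. So in both, $\Pr(k=0)\ge1-js$ and $\Pr(k=1)\ge js-(js)^2$. Given $k=0$, or given $k=1$, the two selections have the same law. Therefore
$$|U-U^*|\le\omega^2,\qquad|\mu-\nu^rh|\le\omega^2. \tag{7}$$

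Let $f^*,b^*,R^*$ be the terms of (1) for $h^*$ under $Q$. Since $\sup|h^*-h|\le js$ and $|Q-P|_1=2P(M)$,
$$b^*\le b_Q+\omega,\qquad \sup|f^*-(1-j/m)f|\lesssim\omega. \tag{8}$$
If $j>m/2$, then $\omega>1$. In that case set all starred quantities to zero; (7) and (8) still hold.

**Step 2: linearization.** Let $Y_1=\mathbb E[Y\mid\mathcal F]$, and write $\mathbb E_1W=\mathbb E[Y_1W]$. Given $\mathcal F$, the ratio $Y/Y_1$ is a symmetric density with respect to $Q^{m-j}$. Let $\chi_1$ be its standard deviation and $1+u$ its one-point marginal. Set $u=0$ and $\chi_1=0$ if $Y_1=0$ or $j>m/2$. Since $\|Y_1\chi_1\|\le\chi$,
$$\mathbb E_1[\chi_1W]\le\chi\|W\|. \tag{9}$$

Put $H=rQ\min(u^2,|u|)$. We have $(1+u)\log(1+u)-u\ge\frac13\min(u^2,|u|)$. Relative entropy with respect to a product measure is superadditive, and that of $Y/Y_1$ is at most $\log(1+\chi_1^2)$. Hence $H\le6s\log(1+\chi_1^2)$, and so
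$$H\lesssim s\chi_1,\qquad H^2\lesssim s^2\chi_1. \tag{10}$$

Write $\langle f,u\rangle=rQ(fu)$. Decomposing $U^*$ by (1) gives
$$\mathbb E[UY]=\mathbb E_1[\mu+\langle f^*,u\rangle]+\mathbb E[(U-U^*+R^*)(Y-Y_1)]. \tag{11}$$
The last term has absolute value at most $\chi(\|\omega^2\|+2s\|b_Q+\omega\|)\lesssim\Lambda^2s(b_Q+s)\chi$.

**Step 3: splitting $u$.** For a constant $\alpha\in(0,1]$, put
$$u'=u\mathbf 1_{|u|>\alpha},\qquad v=u'+(u-u')/\alpha .$$
Then $u=\alpha v+(1-\alpha)u'$ and $v\ge-1$. Also $rQ\min(v^2,|v|)\le H/\alpha^2$ and $rQ|u'|\le H/\alpha$.

Apply Lemma 4(iii) to $h^*$ under $Q$, and use (7)–(10) and $\|Y_1\|\le1+\chi$. For an absolute $C_0\ge1$, this gives
$$\mathbb E_1[\mu+\langle f^*,v\rangle]\ge-C_0(1+\chi)s^2\Lambda^2-C\Big(\frac{\Lambda s(b_Q+s)}{\alpha^2}+\frac{s^2}{\alpha^4}\Big)\chi. \tag{12}$$
If $\chi\ge1$, take $\alpha=1$. Then $v=u$, and (11) and (12) prove the lemma.

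If $\chi<1$, take $\alpha=1/(2C_0\Lambda^2)$. Then $\alpha$ times the right side of (12) is at least $-s^2-C\Lambda^6s(b_Q+s)\chi$. It remains to prove
$$\mathbb E_1[\mu+\langle f^*,u'\rangle]\ge-C\Lambda^4s^2\chi. \tag{13}$$

**Step 4: proof of (13).** Put $\zeta=\mu-\sigma-r\nu f$. Then $\mathbb E\zeta=0$, and $|\zeta|\le3\omega^2$ by (7) and Lemma 4(i). So $|\mathbb E_1\zeta|\le\chi\|\zeta\|\lesssim\Lambda^2s^2\chi$.

The measure $\nu'=\mathbb E_1[\nu+(1-j/m)u'Q]$ is nonnegative, because $u'\ge-1$. The left side of (13) equals
$$\sigma+r\nu'f+\mathbb E_1\zeta+\mathbb E_1\langle f^*-(1-j/m)f,\,u'\rangle .$$
By (8)–(10), the last term has absolute value $\lesssim\mathbb E_1[\omega H]/\alpha\lesssim\Lambda^3s^2\chi$. Moreover,
$$r|\nu'-P|_1\le2\,\mathbb E[\,|Y_1-1|\,\omega\,]+\mathbb E_1H/\alpha\lesssim\Lambda^2s\chi .$$
Lemma 4(i) gives $\sigma+r\nu'f\ge-C\Lambda^4s^2\chi^2$. Since $\chi<1$, this proves (13). ∎

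### 5.3 Proof of Proposition 3 in case (b)

Here $X=U+s^2$ has positive mean. By continuity there is $x_0\ge0$ such that $\xi=\min(X,x_0)$ has mean zero. For $Y=x_0-\xi\ge0$, we have $\operatorname{sd}Y=\|\xi\|$ and $-\mathbb E[XY]=-\mathbb E[\xi Y]=\|\xi\|^2$. So for every $M$ as in Lemma 5,
$$\|\xi\|\lesssim\Lambda^6s(b_Q+s). \tag{14}$$

Let $F(t)=\Pr(D(B_1)\le t)$. We claim that whenever $p=F(t)>0$,
$$\|\xi\|\lesssim s(t+\kappa)\,p^{-7}. \tag{15}$$
If $p<32s$, this follows from $|\xi|\le2$ and $\kappa\ge s$. So assume $\beta:=s/p\le1/32$.

Apply (2) to the density $\mathbf 1_{D\le t}/p$. Its $r$-point marginal $L$ has $rPu^2\le\beta$ and $\|L'\|\le\beta$. Take $M=\{u<-1/4\}$. Then $rP(M)\le16\beta\le1/2$ and $\Lambda\le17/p$.

We first show that $L$ is rarely small when there are no markers, using Bennett's exponential argument. Put $\tilde u=\max(u,-1/4)$ and $x=4\log(1/\beta)$. Since $(e^y-1-y)/y^2$ is increasing,
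$$e^{-x\tilde u}\le1-x\tilde u+16\tilde u^2/\beta .$$
As $P\tilde u\ge0$ and $rP\tilde u^2\le\beta$, Markov's inequality gives
$$\Pr\Big(\sum_{i\le r}\tilde u(Z_i)<-\tfrac12\Big)\le e^{16}\beta^2 .$$
Also $\Pr(L'<-1/4)\le16\beta^2$. Hence $P^r(\text{no marker and }L<1/4)\lesssim\beta^2$.

Let $S,S'$ be the two halves of the $r$ points. The average of $(a(S)-a(S'))^2$ over disjoint pairs in a block $B$ is at most $4D(B)^2$. So $\mathbb E[(a(S)-a(S'))^2L]\le4t^2$, and therefore
$$\mathbb E\big[(a(S)-a(S'))^2;\ \text{no marker}\big]\lesssim t^2+\beta^2 .$$

The event of no marker has probability at least $1/2$. Thus $a$ has standard deviation $\lesssim t+\beta$ under $Q^n$. Further, $h_0-(\varepsilon-a(S))$ has second moment at most $1/n$ under $P^r$, hence at most $2/n$ under $Q^r$. Symmetrization does not increase variance, so
$$b_Q+s\lesssim t+\beta+n^{-1/2}\le(t+\kappa)/p .$$
Now (14) gives (15).

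Finally, $\Pr(F(D_*)\le y)\le y^{15}$ for $y\in[0,1]$, so $\mathbb EF(D_*)^{-14}\le15$. Taking $t=D_*$ in (15),
$$\|\xi\|^2\,\mathbb E(\kappa+D_*)^{-2}\lesssim s^2\,\mathbb EF(D_*)^{-14}\lesssim s^2 .$$
This proves Proposition 3, and with it Theorem 1(b). ∎

## 6. Proof of Theorem 2(a,b)

In this section $r=n+1$, $m=N+1$ and $s=r/m$. Set $\varphi^0=0$ and $\varphi^1=1$. Let $G_i^t$ be the average of $\varphi^t(S,z_i)$ over the $n$-subsets $S$ of the other points. The average $U_t$ of the $G^t_i$ is a U-statistic of degree $r$.

Let $k=\lceil\log_2(2/s)\rceil$, and put
$$\Delta=s+\max_{t\in\{0,2^{-k},\dots,1\}}(U_t-t).$$
Then $\Delta>0$ and $U_t\le t+\Delta$ for all $t$. So $\psi_i^t=G_i^t\,t/(t+\Delta)$ is balanced at level $t$. It is nondecreasing in $t$, and $\psi_i^t\ge G_i^t-\Delta/t$.

For a point with tag $\tau$, let $\pi=\inf\{t:\tau\le\psi_i^t\}$, with $\inf\emptyset=1$, and use $-\pi$ as its nonconformity score. By balance, its conformal p-value is at most $\pi$. It is therefore excluded at level $t$ with probability at least $\psi_i^t$. By Lemma 2, it remains to bound $\mathbb E\Delta$ under $P_z^{N+1}$.

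(a) Lemma 2 gives $\mathbb EU_t\le t+s$. The process $U_t$ is an average, over orderings, of empirical means of $\varphi^t$ on $\lfloor m/r\rfloor$ independent blocks. On the grid, $t\mapsto\varphi^t$ is the distribution function, given the block, of an auxiliary random variable. Jensen's inequality and the Dvoretzky–Kiefer–Wolfowitz inequality give $\mathbb E\Delta\lesssim\sqrt s$.

(b) The kernel of $t-U_t$ is admissible. Write $t-U_t=\sigma_t+\ell_t+R_t$ as in (1), where $\ell_t=s\sum_i f_t(Z_i)$. Lemma 4(ii) with $v=-f_t/12$ gives $r\,\mathbb Ef_t^2\le24\sigma_t$. Using $e^y\le1+y+y^2$ for $|y|\le1$, we obtain
$$\mathbb E\exp\Big(-\frac{\sigma_t+\ell_t}{24s}\Big)\le1 .$$
So the expected maximum of $-(\sigma_t+\ell_t)$ over the grid is at most $24s\log(2^k+1)$.

At each dyadic scale, the increments of $\varphi^t$ are nonnegative and sum to 1. By (1), the squared norms of the corresponding increments of $R_t$ sum to at most $s^2$. Each grid value $R_t$ is a sum of at most one increment from each of $k$ scales, so $\mathbb E\max_t|R_t|\le ks$. Thus $\mathbb E\Delta\lesssim ks$. ∎

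## 7. Lower bounds

By Lemma 1 we may assume that $\psi$ is balanced. In the examples, $y$ is uniform on $[0,1]$ and independent of $x$, and a *marker* is an observation with $x\ne0$. Write
$$m_P(J)=\int_{y\in J}g_P^\psi\,dP=\mathbb E\,\frac1{N+1}\sum_i\psi_i\mathbf 1_{y_i\in J}.$$

To make a rule valid at every $P$ we use a *guard*. Let $\rho=\sqrt{(\log n)/n}$. Each rule below has at most three nonempty label sets $J$ that it might exclude. The guarded rule excludes nothing unless each such $J$ has training frequency at most $|J|+\rho$. Hoeffding's inequality gives two facts:

- If $P(y\in J)>|J|+2\rho$ for some such $J$, the guarded rule errs with probability at most $n^{-2}$.
- If labels are uniform, the guard intervenes with probability at most $3n^{-2}$.

### Proof of Theorem 1(c)

**The term $N^{-1/2}$.** Let $\varphi$ always exclude $J=[0,\varepsilon]$, and let $\hat p$ be the frequency of $J$ in the bag. Then
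$$m_P(J)\le\mathbb E\min(\varepsilon,\hat p)=\varepsilon-\tfrac12\mathbb E|\hat p-\varepsilon|\le\varepsilon-c_\varepsilon N^{-1/2}.$$
The corresponding integral for $\varphi$ is $\varepsilon$, so the loss is at least $c_\varepsilon N^{-1/2}$.

**A two-point bound.** Put $\pi_0=(1-\varepsilon)/(4N)$ and $\lambda=n\pi_0$. A marker has type 1 if $x=(1,0,\dots,0)$, and type 2 otherwise. For $k=1,2$, let $P_k$ have $x=(k,0,\dots,0)$ with probability $\pi_0$, and $x=0$ otherwise.

Take disjoint intervals $I_0,I_1,I_2\subset[0,1]$ with $|I_0|=\varepsilon_0\le\varepsilon$, and put $J_k=I_0\cup I_k$. With probability at least $1/2$ the bag has no marker, and its conditional law is then the same for both $k$. We have $\frac12(\mathbf 1_{J_1}+\mathbf 1_{J_2})\le\frac12(1+\mathbf 1_{I_0})$. Using this on the event of no marker, and balance everywhere, gives
$$\min_k m_{P_k}(J_k)\le\varepsilon-(\varepsilon-\varepsilon_0)/4. \tag{16}$$

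**The term $n/N$.** Let $|I_1|=|I_2|=l=\min(\varepsilon,1-\varepsilon)/2$. Put $\theta=1-(1-\pi_0)^n\ge\lambda/2$ and $\varepsilon_0=\varepsilon-\theta l$. The rule excludes $I_0$ if it sees no marker, and $J_k$ if $k$ is the smallest type it sees.

Under $P_k$ its error probability is $\varepsilon$, all of it from labels in $J_k$. By (16), the loss at $P_1$ or $P_2$ is at least $\theta l/4\ge c_\varepsilon n/N$. Together with the first example, this proves that (a) is optimal.

**The term $(n/N)^2$.** Let $n$ be large. Put $c=(1-\pi_0)/(1-\lambda)$ and
$$\Phi(\pi)=(1-\pi)^n+cn\pi(1-\pi)^{n-1}.$$
Since $\Phi'(\pi)=n(1-\pi)^{n-2}[c(1-n\pi)-(1-\pi)]$, the maximum is at $\pi_0$. By the third-order Bonferroni inequality,
$$\Phi(\pi_0)=\frac{(1-\pi_0)^n}{1-\lambda}\ge1+\frac{\lambda^2}5 .$$

Set $\varepsilon_0=(\varepsilon-2\rho)/\Phi(\pi_0)$ and $|I_1|=|I_2|=(c-1)\varepsilon_0$. The intervals fit in $[0,1]$, because $c-1\le(1-\varepsilon)/2$. The rule excludes $I_0$ if it sees no marker, $J_k$ if it sees exactly one marker and that marker has type $k$, and nothing otherwise. Add the guard.

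Under any $P$, the error probability is at most $\max(n^{-2},\,\varepsilon_0\Phi(\pi_0)+2\rho)=\varepsilon$. Under $P_k$, we have $\int_{y\in J_k}g^\varphi_{P_k}\,dP_k\ge\varepsilon-2\rho-3n^{-2}$. Since $\varepsilon-\varepsilon_0\ge\varepsilon\lambda^2/6$, (16) gives a loss of at least
$$\varepsilon\lambda^2/24-2\rho-3n^{-2}.$$
For $N\le n^{6/5}$ and $n\ge n_0(\varepsilon)$, this is at least $c_\varepsilon(n/N)^2$. In this range $\sqrt n/N\le(n/N)^2$, so it matches (b). ∎

### Proof of Theorem 2(c)

Put $s=n/N$. For $k=0,1,2$, let $P_k$ produce one fixed marker value of $x$ with odds $o_k=(1+\sqrt s)^k/(n-1)$.

Let $\mathcal A$ be the event that the $n$ training points contain no marker in case (a), or exactly one marker in case (b). Let $a_k=P_k^n(\mathcal A)$. As a function of $\theta=(n-1)\cdot\text{odds}\in[1,4]$, the probability of $\mathcal A$ has logarithmic derivative
$$-\frac n{n-1+\theta}\quad\text{in (a)},\qquad-\frac{(n-1)(\theta-1)}{\theta(n-1+\theta)}\quad\text{in (b)}.$$
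So for $k=1,2$, the number $d_k=(a_0-a_k)/2$ has order $\sqrt s$ in (a) and order $s$ in (b). Also $d_0=0$.

Put $\varepsilon_1=a_0/2\in[1/8,1/4]$. Take disjoint intervals $I,J\subset[0,1]$, each of length $1/2$ in (a) and $1/2-2\rho$ in (b). Define the family as follows:

- on $\mathcal A$, exclude $I$ at all levels $t\ge\varepsilon_1$;
- off $\mathcal A$, exclude $J$ at all levels $t\ge1/2$;
- exclude nothing else.

In (a), this family is valid at $P_0,P_1,P_2$. In (b), add the guard. The family is then valid at every $P$, because $a_0$ is the largest possible probability of exactly one marker.

Suppose a nondecreasing balanced family has loss at most $\delta\ge0$ at levels $\varepsilon_1$ and $1/2$ under each $P_k$. Put $\delta'=\delta$ in (a), and $\delta'=\delta+2\rho+3n^{-2}$ in (b). With superscripts indicating levels,
$$\frac{a_k}2-\delta'\le m^{\varepsilon_1}_{P_k}(I)\le m^{1/2}_{P_k}(I)\le\frac12-m^{1/2}_{P_k}(J)\le\frac{a_k}2+\delta' .$$
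Hence the nonnegative statistic
$$W=\varepsilon_1-\frac1{N+1}\sum_i\psi_i^{\varepsilon_1}\mathbf 1_{y_i\in I}$$
satisfies $|P_k^{N+1}W-d_k|\le\delta'$.

Since $o_1^2=o_0o_2$, the densities $p_k$ of the whole sample satisfy
$$\frac{p_1^2}{p_0p_2}=\Big(\frac{(1+o_0)(1+o_2)}{(1+o_1)^2}\Big)^{N+1}\le\exp\Big(\frac{(N+1)s}{n-1}\Big)\le e^3 .$$
Cauchy–Schwarz applied to $W$ gives $((d_1-\delta')^+)^2\le e^3\delta'(d_2+\delta')$. Since $d_1\asymp d_2$, it follows that $\delta'\gtrsim d_1$. In (b), $\delta'-\delta=o(s)$ as $n\to\infty$ with $N\le n^{6/5}$. This proves both lower bounds. ∎
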